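\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Evenly distributed embeddings in softmax models]
{Optimality of evenly distributed embeddings in softmax models with many classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the softmax cross-entropy of $K$ classes embedded in $\R^d$ in the regime $K>d+1$, where the regular simplex is no longer available. For features and classifiers on a sphere, we find all global minimizers, at every temperature, whenever $\R^d$ contains a sharp configuration of $K$ points, and also for the $600$-cell. This covers every $K$ in the plane, $K=2d$ in every dimension, and the minimal vectors of the $E_8$ and Leech lattices. For $K=2d$ we prove more: the regular cross-polytope is the only minimizer under a mere bound on the mean square norm, or under weight decay, and for every size of the mini-batches. In particular, we prove a conjecture of Cho, Sreenivasan et al.\ on the minimizers of the contrastive loss.
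\end{abstract}

\maketitle

{\small \tableofcontents}

\section*{Introduction}

In this paper we determine the global minimizers of the softmax loss in several infinite families of cases in which there are too many classes to form a simplex. In its basic form, the problem is to minimize
\begin{equation}\label{basic}
-\frac1K\sum_{k=1}^K\log\frac{e^{\ip{h_k}{w_k}}}{\sum_{j=1}^K e^{\ip{h_k}{w_j}}}
\end{equation}
among all {\it features} $h_1,\dots,h_K\in\R^d$ and {\it classifiers} $w_1,\dots,w_K\in\R^d$ of length $\sqrt r$. The parameter $r>0$ is an inverse temperature. The loss draws each $h_k$ towards its own classifier and pushes it away from the others, so one expects $h_k=w_k$ and an even distribution of these points. Neither property is imposed on the competitors.

The problem arises as a model for {\it neural collapse}, the regular geometry that Papyan, Han and Donoho \cite{PHD} observed in the last layer of trained networks; see \cite{FHLS,MPP}. When $K\le d+1$ the minimizers are regular simplices. This was proved by Lu and Steinerberger \cite{LS} on the sphere, and there are analogous results for average norm constraints and for weight decay \cite{FHLS,Zhu}. In language modelling, retrieval and contrastive learning, however, one has $K>d+1$. In this regime the known results concern limits of the problem or restricted classes of competitors. As $K\to+\infty$, the uniform measure is optimal \cite{LS,WI}. As $r\to+\infty$, Jiang et al.\ \cite{Jiang} obtain a max-min problem and solve it for $d=2$. Alcala et al.\ \cite{Alcala} solve this limit problem for $d+2\le K\le 2d$, and then compare its solutions with one another at finite $r$. Cho, Sreenivasan et al.\ \cite[Section 4.1]{Cho} pose the case $K>d+1$ as an open problem for the symmetrized version of \eqref{basic}, with $r=1$. For $K=2d$ they conjecture that minimizers are {\it symmetric and antipodal}, meaning that $h_k=w_k$ for all $k$ and that the points come in opposite pairs. Assuming this, they show that the regular cross-polytope $\{\pm e_1,\dots,\pm e_d\}$ is optimal, both for the full loss and for its mini-batch version. To our knowledge, the minimizers at a finite temperature had not been determined for any $d\ge2$ and $K>d+1$.

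Our first result is Theorem \ref{thm:sphere}. It applies whenever the sphere of $\R^d$ carries a {\it sharp configuration} of $K$ points in the sense of Cohn and Kumar \cite{CK}, and also to the $600$-cell. It says that, for every $r>0$, the minimizers of \eqref{basic} are exactly given by
\[
h_k=w_k=\sqrt r\,x_k,\qquad k=1,\dots,K,
\]
where $(x_1,\dots,x_K)$ is such a configuration. We allow biases and several samples per class. For $d=2$ this solves the problem completely: for every $K$ and every $r$, the points are evenly spaced on the circle. It also solves the case $K=2d$, which proves the conjecture of \cite{Cho}, and cases such as $(d,K)=(3,12)$, $(8,240)$ and $(24,196560)$.

There are two obstacles to using the theory of \cite{CK} here. The loss is not a sum of pair interactions, and it involves two families of points rather than one. We remove the first by giving each class a weight equal to the probability of classifying it correctly, and the second by passing to the spherical midpoints of $h_k$ and $w_k$. What remains is a Gaussian pair energy with positive weights, to which the linear programming bound applies.

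Our second result, Theorem \ref{thm:cross}, concerns $K=2d$ and has an independent, self-contained proof. Here the lengths of the vectors are free, and only their mean square is bounded. Moreover, the denominator in \eqref{basic} may be restricted to a random batch of any given size. The cross-polytope is still the only minimizer. This removes the symmetry assumptions from \cite[Theorems 3 and 4]{Cho} (Corollary \ref{cor:con}), and it solves the standard model with weight decay for $K=2d$ (Corollary \ref{cor:wd}). The proof tests the Gibbs variational principle with probabilities built from a reflection of $\R^K$ that depends on the competitor.

We do not solve the problem for arbitrary $(d,K)$. An explicit answer in that generality seems unlikely, since already the limit $r\to+\infty$ is a packing problem on the sphere. The equal length constraint in Theorem \ref{thm:sphere} cannot be dropped in general (Remark \ref{rem:norm}). It would be interesting to know whether that theorem holds for all universally optimal codes, including the one obtained from semidefinite bounds in \cite{CLL}.

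\section{Derivation of the loss and related models}\label{sec:models}

In this section we recall where the loss comes from and how it relates to two other families of energies. Throughout the paper $d\ge2$, $K\ge2$ and $n\ge1$ are integers.

\subsection{Unconstrained features}
The last layer of a classifier assigns to a feature $h\in\R^d$ the scores $\ip{h}{w_j}+b_j$, and predicts class $j$ with probability proportional to the exponential of the score. Suppose that each class has $n$ training samples, with features $h_{k,1},\dots,h_{k,n}$. The unconstrained features model \cite{FHLS,MPP} assumes that the earlier layers can produce any features whatsoever. The unknowns are therefore
\[
W=(w_k)\in(\R^d)^K,\qquad H=(h_{k,i})\in(\R^d)^{K\times n},\qquad b=(b_k)\in\R^K .
\]
The score differences and the probability of a correct prediction are
\begin{equation}\label{zP}
z^i_{kj}:=\ip{h_{k,i}}{w_j-w_k}+b_j-b_k,\qquad
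P_{k,i}:=\Big(\sum_{j=1}^K e^{z^i_{kj}}\Big)^{-1},
\end{equation}
and the cross-entropy loss is
\[
\LL(W,H,b):=-\frac1{nK}\sum_{k,i}\log P_{k,i}.
\]
For $n=1$ and $b=0$ this is \eqref{basic}.

\subsection{Comparison with contrastive losses}\label{sec:con}
When $K$ is large, each sample is usually compared with only some of the wrong classes. For $1\le m\le K-1$ we set
\begin{equation}\label{Lm}
\LL_m(W,H,b):=\frac1{nK}\sum_{k,i}\E\log\Big(1+\sum_{j\in S_k}e^{z^i_{kj}}\Big),
\end{equation}
where $S_k$ is a uniformly random subset of $\{1,\dots,K\}\setminus\{k\}$ with $m$ elements. Thus $\LL_{K-1}=\LL$.

In contrastive learning one has $n=1$, and $h_k,w_k$ are embeddings of two views of the same object. The two-sided InfoNCE loss, averaged over all batches of $m+1$ objects, is
\begin{equation}\label{Lcon}
\LL^{\rm con}_m(W,H):=\LL_m(W,H,0)+\LL_m(H,W,0).
\end{equation}
Indeed, once a uniformly random batch is known to contain $k$, its other elements are distributed as $S_k$. The problems studied in \cite[Theorems 3 and 4]{Cho} consist in minimizing \eqref{Lcon} among unit vectors.

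\subsection{Comparison with pair interaction energies}
Let $X=(x_1,\dots,x_K)$ be points of the unit sphere $\Sph$, and let $r>0$. The Gaussian energy per point of $X$, including the diagonal terms, is
\[
E_r(X):=\frac1K\sum_{k,j=1}^K G_{kj},\qquad G_{kj}:=e^{r(\ip{x_k}{x_j}-1)}=e^{-\frac r2|x_k-x_j|^2}.
\]
If $h_{k,i}=w_k=\sqrt r\,x_k$ and $b=0$, then $\LL=\frac1K\sum_k\log\sum_jG_{kj}\le\log E_r(X)$ by concavity of the logarithm. This inequality goes in the wrong direction: even for such special competitors, a lower bound for the energy does not by itself bound the loss from below. For variants of the contrastive loss that are sums over pairs, the optimality of the cross-polytope does follow from energy minimization, as shown in \cite{Kor}.

\section{The variational problem}\label{sec:setting}

\subsection{Admissible configurations}
For $r>0$ we introduce the classes
\begin{align*}
\mathcal A_r&:=\{(W,H,b):\ |w_k|^2=|h_{k,i}|^2=r\text{ for all }k,i\},\\
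\mathcal B_r&:=\{(W,H,b):\ M(W,H)\le r\},
\end{align*}
where
\[
M(W,H):=\frac1{2K}\sum_k|w_k|^2+\frac1{2nK}\sum_{k,i}|h_{k,i}|^2 .
\]
Clearly $\mathcal A_r\subset\mathcal B_r$. Given $X\in(\Sph)^K$, we say that $(W,H,b)$ is {\it collapsed on $\sqrt r\,X$} if
\[
h_{k,i}=w_k=\sqrt r\,x_k\quad\text{for all }k,i,\qquad b_1=\dots=b_K .
\]
All our minimizers will be of this form, so our results also apply to the model with $b=0$.

Both $\LL_m$ and $M$ are averages over $i$ of the same quantities computed with one sample per class. When $i$ is fixed we drop it from the notation. By \eqref{zP} we then have the identity
\begin{equation}\label{sym}
z_{kj}+z_{jk}=-\ip{h_k-h_j}{w_k-w_j},
\end{equation}
in which the biases do not appear.

\subsection{Sharp configurations and weighted energies}
A finite subset of $\Sph$ is a {\it sharp configuration} if, for some $q\ge1$, exactly $q$ inner products occur between its distinct points, and every polynomial of degree at most $2q-1$ has the same average on the subset as on the sphere. We denote by $\CC(d,K)$ the family of $K$-tuples of distinct points of $\Sph$ that form either a sharp configuration or the vertex set of a regular $600$-cell. By \cite[Table 1]{CK}, this family is nonempty in the following cases, among others, and in each of them it has a single element up to relabelling and orthogonal maps.
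\[
\begin{array}{ll@{\qquad\quad}ll}
d=2 & \text{regular $K$-gon} & (d,K)=(3,12)&\text{icosahedron}\\
K\le d+1 & \text{regular simplex} & (d,K)=(4,120)&\text{$600$-cell}\\
K=2d & \text{cross-polytope} & (d,K)=(8,240)&\text{roots of $E_8$}\\
 & & (d,K)=(24,196560)&\text{Leech minimal vectors}
\end{array}
\]

A function $f_+$ on $[-1,1]$ is {\it positive definite} if the matrix $(f_+(\ip{x_k}{x_j}))_{k,j}$ is positive semidefinite for every finite family of points of $\Sph$. The following is the only substantial result that we import. Part (i) is contained in \cite[Theorem 1.2]{CK}, applied to a Gaussian. Part (ii) says that the Delsarte--Yudin bound \cite[Proposition 4.1]{CK} is attained; this is how that theorem is proved in \cite[Sections 4--7]{CK}.

\begin{theorem}[Cohn--Kumar]\label{thm:CK}
Assume that $\CC(d,K)\ne\emptyset$, and let $r>0$.
\begin{itemize}
\item[(i)] The energy $E_r$ has a constant value $\Theta_r$ on $\CC(d,K)$. Every $K$-tuple $X$ of distinct points of $\Sph$ with $E_r(X)=\Theta_r$ belongs to $\CC(d,K)$.
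\item[(ii)] There is a polynomial $f=f_0+f_+$, with $f_0$ constant and $f_+$ positive definite, such that
\[
f(t)\le e^{r(t-1)}\quad\text{on }[-1,1],\qquad \Theta_r=Kf_0+1-f(1).
\]
\end{itemize}
\end{theorem}

The linear programming argument also works for points with positive weights; see \cite{BBDHSS} for a systematic study. We need the following form of it.

\begin{lemma}\label{lem:weights}
Assume that $\CC(d,K)\neq\emptyset$, and let $r>0$. There is $\delta>0$ such that, for all $X\in(\Sph)^K$ and all $P_1,\dots,P_K>0$ with mean $\bar P$,
\begin{equation}\label{weighted}
\frac1K\sum_{k,j}P_kP_jG_{kj}\ge\Theta_r\bar P^2+\frac\delta K\sum_k(P_k-\bar P)^2 .
\end{equation}
The inequality is strict if two points of $X$ coincide.
\end{lemma}

\begin{proof}
Let $f$ be as in Theorem \ref{thm:CK} and set $\delta:=1-f(1)$. We first check that $\delta>0$. Let $\nu$ be the uniform probability measure on $\Sph$, and let $I:=\int e^{r(\ip xy-1)}\,d\nu(y)$, which does not depend on $x\in\Sph$. The Gaussian kernel is positive semidefinite. Testing it with the difference between the empirical measure of a configuration and $\nu$, we get $\Theta_r\ge KI$. On the other hand
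\[
f_0\le\iint f(\ip xy)\,d\nu(x)\,d\nu(y)<I,
\]
because $f_+$ is positive definite and the polynomial $f$ is not identically equal to $e^{r(t-1)}$. Hence $\delta=\Theta_r-Kf_0>0$.

Now we use $G_{kk}=f(1)+\delta$, and $G_{kj}\ge f(\ip{x_k}{x_j})$ for $k\ne j$; the latter is strict if $x_k=x_j$. We obtain
\[
\sum_{k,j}P_kP_jG_{kj}\ge\delta\sum_kP_k^2+f_0K^2\bar P^2
=\delta\sum_k(P_k-\bar P)^2+K(\delta+Kf_0)\bar P^2,
\]
which is \eqref{weighted}.
\end{proof}

\section{Minimizers on the sphere}\label{sec:sphere}

\begin{theorem}[Optimality of sharp configurations]\label{thm:sphere}
Assume that $\CC(d,K)\ne\emptyset$, and let $r>0$. Then every $(W,H,b)\in\mathcal A_r$ satisfies
\begin{equation}\label{main}
\frac1{nK}\sum_{k,i}P_{k,i}\le\frac1{\Theta_r}
\qquad\text{and}\qquad
\LL(W,H,b)\ge\log\Theta_r .
\end{equation}
In each of the two inequalities, equality holds if and only if $(W,H,b)$ is collapsed on $\sqrt r\,X$ for some $X\in\CC(d,K)$.
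\end{theorem}

\subsection{Proof of the inequalities}
The second inequality in \eqref{main} follows from the first by Jensen's inequality. To prove the first, we may assume $n=1$.

We begin by making the angle between $h_k$ and $w_k$ at most $\pi/2$. Whenever $\ip{h_k}{w_k}<0$, we replace $h_k$ by its reflection $h_k-\frac2r\ip{h_k}{w_k}w_k$. This preserves $|h_k|$, reverses the sign of $\ip{h_k}{w_k}$, and adds to $z_{kj}$ the quantity
\begin{equation}\label{reflect}
\frac2r\ip{h_k}{w_k}\big(r-\ip{w_k}{w_j}\big)\le0 .
\end{equation}
So $P_k$ does not decrease, and the other probabilities are unchanged. We may therefore assume that $\ip{h_k}{w_k}\ge0$ for every $k$.

Define $c_k>0$, $x_k\in\Sph$ and $\eta_k\in\R^d$ by
\[
w_k=\sqrt r\,(c_kx_k+\eta_k),\qquad h_k=\sqrt r\,(c_kx_k-\eta_k),
\]
and let $s_k:=|\eta_k|$. Then $c_k^2+s_k^2=1$ and $c_k^2-s_k^2=\ip{h_k}{w_k}/r\ge0$. Since
\[
|c_k-c_j|(c_k+c_j)=|s_k-s_j|(s_k+s_j)\quad\text{and}\quad c_k+c_j\ge s_k+s_j,
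\]
we have $|c_k-c_j|\le|s_k-s_j|\le|\eta_k-\eta_j|$. Together with \eqref{sym}, this gives
\begin{equation}\label{mid}
\begin{aligned}
-\frac{z_{kj}+z_{jk}}r&=|c_kx_k-c_jx_j|^2-|\eta_k-\eta_j|^2\\
&=c_kc_j|x_k-x_j|^2+(c_k-c_j)^2-|\eta_k-\eta_j|^2\\
&\le c_kc_j|x_k-x_j|^2\le|x_k-x_j|^2 .
\end{aligned}
\end{equation}
In other words, $e^{(z_{kj}+z_{jk})/2}\ge G_{kj}$, where $G$ is the Gaussian matrix of $X=(x_k)$.

By \eqref{zP} we have $P_k=\sum_jP_k^2e^{z_{kj}}$. We sum over $k$ and apply the arithmetic-geometric mean inequality to the terms $(k,j)$ and $(j,k)$. Using \eqref{mid} and Lemma \ref{lem:weights}, we find
\begin{equation}\label{chain}
\begin{aligned}
\bar P=\frac1K\sum_{k,j}P_k^2e^{z_{kj}}
&\ge\frac1K\sum_{k,j}P_kP_je^{(z_{kj}+z_{jk})/2}\\
&\ge\frac1K\sum_{k,j}P_kP_jG_{kj}
\ge\Theta_r\bar P^2+\frac\delta K\sum_k(P_k-\bar P)^2 .
\end{aligned}
\end{equation}
Hence $\bar P\le1/\Theta_r$, as claimed.

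\subsection{Proof of the characterization of equality}
Suppose first that $(W,H,b)$ is collapsed on $\sqrt r\,X$, with $X\in\CC(d,K)$. The numbers $1/P_k=\sum_jG_{kj}$ have mean $\Theta_r$, so $\bar P\ge1/\Theta_r$ by convexity. Then \eqref{chain} forces $P_k=1/\Theta_r$ for every $k$, and both inequalities in \eqref{main} are equalities.

Conversely, equality in the second inequality of \eqref{main} implies equality in the first, which in turn implies $\bar P=1/\Theta_r$ for each fixed $i$. Fix $i$ and perform the reflections described above. They cannot increase $\bar P$ any further, so afterwards equality holds throughout \eqref{chain}, and $P_k=1/\Theta_r$ for all $k$.

Equality in the last step of \eqref{chain} shows that the points $x_k$ are distinct and that $E_r(X)=\Theta_r$. Thus $X\in\CC(d,K)$ by Theorem \ref{thm:CK}. Equality in \eqref{mid}, with $x_k\ne x_j$, gives $c_kc_j=1$, so that $h_k=w_k=\sqrt r\,x_k$ for every $k$. Equality in the first step of \eqref{chain} gives $z_{kj}=z_{jk}$, which now reads $b_j=b_k$. Finally, the classifiers are distinct, so any reflection would have made \eqref{reflect} strict for $j\ne k$ and would have increased $\bar P$. Hence no reflection took place, and $h_{k,i}=w_k$ holds for the original features. Since $i$ was arbitrary, the proof is complete.\qed

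\begin{remark}[Other losses]
Let $\ell:(0,1]\to\R$ be convex and strictly decreasing. By Jensen's inequality and Theorem \ref{thm:sphere}, the minimum of $\frac1{nK}\sum_{k,i}\ell(P_{k,i})$ on $\mathcal A_r$ is $\ell(1/\Theta_r)$, with the same minimizers. This includes the losses $\ell(p)=(1-p^q)/q$ for $0<q\le1$ and $\ell(p)=-(1-p)^q\log p$ for $q\ge1$. Applying the theorem to both terms of \eqref{Lcon}, we also obtain the same minimizers for the full-batch contrastive loss $\LL^{\rm con}_{K-1}$.
\end{remark}

\begin{remark}[The constraint on the lengths]\label{rem:norm}
In general $\mathcal A_r$ cannot be replaced by $\mathcal B_r$. Let $X\in\CC(d,K)$ have minimal distance $a\le1$, as happens for polygons with $K\ge6$ and for the roots of $E_8$. Set $w_1=0$ and $w_k=\sqrt{rK/(K-1)}\,x_k$ for $k\ge2$, and take $h_{k,i}=w_k$, $b_k=-|w_k|^2/2$. Then $M(W,H)=r$ and $z_{kj}=-|w_k-w_j|^2/2$, whence
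\[
\LL(W,H,b)\le(K-1)\exp\Big(-\frac{K}{K-1}\,\frac{ra^2}2\Big).
\]
For large $r$ this is smaller than $\log(1+e^{-ra^2/2}/K)\le\log\Theta_r$.
\end{remark}

\section{Optimality of the cross-polytope}\label{sec:cross}

\subsection{The relaxed constraint and the sampled loss}
In this section $K=2d$, and we minimize over the larger class $\mathcal B_r$. We call $X\in(\Sph)^K$ a {\it cross-polytope} if it lists, in some order, the vectors of an orthonormal basis and their opposites. We fix $1\le m\le K-1$ and set
\[
N:=K-1\ge3,\qquad\theta:=\frac mN .
\]
The set $S_k$ in \eqref{Lm} contains the class opposite to $k$ with probability $\theta$. Hence, on a configuration collapsed on $\sqrt r\,X$ with $X$ a cross-polytope, $\LL_m$ equals
\[
\Lambda_m(r):=(1-\theta)\log\big(1+me^{-r}\big)+\theta\log\big(1+(m-1)e^{-r}+e^{-2r}\big).
\]

\begin{theorem}\label{thm:cross}
Let $K=2d$, $1\le m\le K-1$ and $r>0$. Then
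\[
\LL_m(W,H,b)\ge\Lambda_m(r)\qquad\text{for all }(W,H,b)\in\mathcal B_r .
\]
Equality holds if and only if $(W,H,b)$ is collapsed on $\sqrt r\,X$ for some cross-polytope $X$.
\end{theorem}

Applying the theorem to both terms of \eqref{Lcon}, we obtain the conjecture of \cite{Cho} for all batch sizes and temperatures.

\begin{corollary}\label{cor:con}
Let $K=2d$, $n=1$, $1\le m\le K-1$ and $r>0$. A pair $(W,H)$ minimizes $\LL^{\rm con}_m$ among families of vectors of length $\sqrt r$ if and only if $W=H=\sqrt r\,X$ for some cross-polytope $X$.
\end{corollary}

We can also treat the functional with weight decay, considered in \cite{Zhu} for $m=K-1$ and in high dimension. Given $\lambda_W,\lambda_H,\lambda_b>0$, let
\[
\mathcal F(W,H,b):=\LL_m(W,H,b)+\frac{\lambda_W}2\sum_k|w_k|^2+\frac{\lambda_H}2\sum_{k,i}|h_{k,i}|^2+\frac{\lambda_b}2|b|^2,
\]
and set $\lambda:=K\sqrt{n\lambda_W\lambda_H}$ and $c:=(n\lambda_H/\lambda_W)^{1/4}$.

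\begin{corollary}\label{cor:wd}
Let $K=2d$. If $\lambda\ge\frac{m+\theta}{m+1}$, the only minimizer of $\mathcal F$ is $(0,0,0)$. Otherwise its minimizers are exactly given by
\[
w_k=c\sqrt{r_*}\,x_k,\qquad h_{k,i}=c^{-1}\sqrt{r_*}\,x_k,\qquad b=0,
\]
where $X$ is a cross-polytope and $r_*>0$ is the unique solution of $\Lambda_m'(r_*)=-\lambda$.
\end{corollary}

\begin{proof}
We have $\mathcal F(cW,c^{-1}H,b)=\LL_m(W,H,b)+\lambda M+\frac{\lambda_b}2|b|^2$, where $M=M(W,H)$. Theorem \ref{thm:cross} gives $\LL_m\ge\Lambda_m(M)$; when $M=0$ this follows by letting $r\to0$. The function $r\mapsto\Lambda_m(r)+\lambda r$ is strictly convex and coercive on $[0,+\infty)$, and its derivative at $0$ is $\lambda-\frac{m+\theta}{m+1}$. The conclusion follows from the equality case of Theorem \ref{thm:cross}.
\end{proof}

Theorem \ref{thm:cross} rests on a family of affine lower bounds for a single term of \eqref{Lm}. Let $S$ be a uniformly random subset of $\{1,\dots,N\}$ with $m$ elements, and let
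\[
\f(z):=\E\log\Big(1+\sum_{j\in S}e^{z_j}\Big),\qquad z\in\R^N .
\]
The bounds are indexed by the vectors $y=(y_0,y_1,\dots,y_N)$ such that
\begin{equation}\label{y}
\sum_{j=0}^Ny_j=\sum_{j=0}^Ny_j^2=1 .
\end{equation}
We write $\mathbf e_0,\dots,\mathbf e_N$ for the standard basis of $\R^{N+1}$.

\begin{lemma}\label{lem:key}
Let $r>0$. There are constants $\alpha>\gamma>0$, depending only on $N,m,r$, such that
\begin{equation}\label{key}
\f(z)\ge\Lambda_m(r)+r(\alpha-\gamma)+\sum_{j=1}^N(\alpha-\gamma y_j)(z_j+r)
\end{equation}
for all $z\in\R^N$ and all $y$ satisfying \eqref{y}. If equality holds, then there is $l\in\{1,\dots,N\}$ such that $y=\mathbf e_l$, $z_l=-2r$, and $z_j=-r$ for $j\ne l$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:cross}}
We assume Lemma \ref{lem:key} for now. Fix the sample index $i$ and set
\[
\zeta_k:=\frac{w_k+h_k}2,\qquad\eta_k:=\frac{w_k-h_k}2,\qquad\bar\zeta:=\frac1K\sum_k\zeta_k,\qquad
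M_i:=\frac1K\sum_k\big(|\zeta_k|^2+|\eta_k|^2\big).
\]
The average of $M_i$ over $i$ is $M(W,H)$.

Consider the $K\times d$ matrix with rows $\zeta_k-\bar\zeta$. Its columns are orthogonal to $\mathbf 1=(1,\dots,1)$, so they lie in some subspace $V\subset\mathbf 1^\perp$ of dimension exactly $d$. Let $R$ be the reflection of $\R^K$ that equals $-I$ on $V$ and $I$ on $V^\perp$. It is symmetric and orthogonal, and
\begin{equation}\label{R}
R\mathbf 1=\mathbf 1,\qquad\operatorname{tr}R=K-2d=0,\qquad
\sum_jR_{kj}(\zeta_j-\bar\zeta)=-(\zeta_k-\bar\zeta).
\end{equation}
In particular, the $k$-th row of $R$ satisfies \eqref{y}, with $R_{kk}$ in the role of $y_0$.

Set $q_{kj}:=\alpha-\gamma R_{kj}$ and $\mu:=\alpha K-2\gamma$. These numbers are positive, and the symmetric matrix $q$ has row sums $\alpha K-\gamma$. By \eqref{R},
\[
\sum_{k\ne j}q_{kj}=K\big(\alpha(K-1)-\gamma\big),\qquad
\frac12\sum_{k,j}q_{kj}|\zeta_k-\zeta_j|^2=\mu\sum_k|\zeta_k-\bar\zeta|^2 .
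\]
Moreover, \eqref{sym} gives
\[
\sum_{k\ne j}q_{kj}z_{kj}
=-\frac12\sum_{k,j}q_{kj}\big(|\zeta_k-\zeta_j|^2-|\eta_k-\eta_j|^2\big)
\ge-\mu\sum_k|\zeta_k-\bar\zeta|^2 .
\]
We apply Lemma \ref{lem:key} to the vector $(z_{kj})_{j\ne k}$ and the $k$-th row of $R$, and average over $k$. Since $(\alpha-\gamma)+(\alpha(K-1)-\gamma)=\mu$, we get
\begin{equation}\label{cal}
\begin{aligned}
\frac1K\sum_k\f\big((z_{kj})_{j\ne k}\big)
&\ge\Lambda_m(r)+\mu\Big(r-\frac1K\sum_k|\zeta_k-\bar\zeta|^2\Big)\\
&=\Lambda_m(r)+\mu\Big(r-M_i+|\bar\zeta|^2+\frac1K\sum_k|\eta_k|^2\Big).
\end{aligned}
\end{equation}
Averaging over $i$ and using $M(W,H)\le r$, we conclude that $\LL_m\ge\Lambda_m(r)$.

Suppose that equality holds. Then, for every $i$, we have $\bar\zeta=0$ and $\eta_k=0$, so that $h_{k,i}=w_k=\zeta_k$. Moreover, each application of \eqref{key} is an equality. Hence for every $k$ there is $k'\ne k$ such that $R_{kk'}=1$, the other entries of the $k$-th row vanish, and
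\[
z_{kk'}=-2r,\qquad z_{kj}=-r\quad\text{for }j\ne k,k' .
\]
As $R$ is symmetric, $k\mapsto k'$ is an involution, and \eqref{R} gives $w_{k'}=-w_k$. By \eqref{sym}, $|w_k-w_{k'}|^2=4r$ and $|w_k-w_j|^2=2r$ for $j\ne k,k'$. Thus $(w_k/\sqrt r)$ is a cross-polytope. Substituting in \eqref{zP}, we find $b_j=b_k$ for all $j,k$. The converse was noted when we defined $\Lambda_m$.\qed

\subsection{Proof of Lemma \ref{lem:key}}
For $y=\mathbf e_l$, the right-hand side of \eqref{key} will be the tangent plane of $\f$ at the scores of a cross-polytope. In Step 1 we extend the corresponding softmax probabilities affinely to all $y$ satisfying \eqref{y}. In Step 2 we reduce \eqref{key} to a bound on their relative entropy. This bound is proved in Step 3 for $m=1$, and in Steps 4--7 for $m\ge2$.

\smallskip
\textit{Step 1. The test probabilities.}
We set $s:=e^{-r}$, $u:=1-s$, $Z:=1+ms$, and
\[
\rho:=\frac{m-1}{N-1},\qquad\e:=\frac{su}{Z-su},\qquad v:=(1+\e)u,\qquad\kappa:=v-\e .
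\]
Direct computation gives
\begin{equation}\label{id}
sv=\e Z,\qquad 1-\kappa=s(1+\e),\qquad Z-su=u^2+(m+1)s=u+ms+s^2 .
\end{equation}
The first two identities yield $m\e<\kappa<u$. The third yields
\[
\frac1\e=\frac us+(m+1)\Big(1+\frac su\Big)\ge m+1+2\sqrt{m+1},\qquad Z-su\ge2\sqrt{msu}.
\]
Consequently, if $m\ge2$,
\begin{equation}\label{small}
3\e<v,\qquad\e<\frac16,\qquad\e\sqrt{m+1}<\min\Big\{\frac13,\kappa\Big\},\qquad m\e^2\le\frac{su}4 .
\end{equation}

Fix $y$ satisfying \eqref{y}, so that $|y_j|\le1$ for all $j$. Write $t:=y_0$ and define
\[
T:=\rho t+\sum_{j\in S}y_j,\qquad A:=1+\e T,
\]
\begin{equation}\label{p}
p_0:=\frac{A-\rho svt}Z,\qquad p_j:=\frac{s(A-vy_j)}Z\quad\text{for }j\in S .
\end{equation}
The sum of these $m+1$ numbers is $A-svT/Z=1$. We check that they are positive. If $m=1$ and $S=\{j\}$, they are $(1+\e y_j)/Z$ and $s(1-\kappa y_j)/Z$, and $\e<\kappa<1$. If $m\ge2$, the Cauchy--Schwarz inequality gives $|T|\le\sqrt{m+1}$, so that by \eqref{small}
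\begin{equation}\label{A}
A>\frac23,\qquad A>1-\kappa=s(1+\e).
\end{equation}
Thus $A>sv$ and $p_0>0$; also $p_j>0$ if $y_j\le0$. If $j\in S$ and $y_j\ge0$, put $\omega:=1-y_j$. Then $|T-y_j|\le\sqrt{m(1-y_j^2)}\le\sqrt{2m\omega}$. Using $\kappa<u$ and the last bound in \eqref{small}, and minimizing over the value of $u\omega$, we get
\begin{equation}\label{Ay}
A-vy_j=1-\kappa y_j+\e(T-y_j)\ge s+u\omega-\sqrt{su\omega/2}\ge\frac78s .
\end{equation}

\smallskip
\textit{Step 2. Reduction to an entropy bound.}
Let
\[
D:=p_0\log(Zp_0)+\sum_{j\in S}p_j\log\frac{Zp_j}s
\]
be the relative entropy of $p$ with respect to the probability vector $(1,s,\dots,s)/Z$. The Gibbs variational principle, that is, Jensen's inequality for the logarithm with weights $p$, gives
\begin{equation}\label{gibbs}
\log\Big(1+\sum_{j\in S}e^{z_j}\Big)\ge\log Z+\sum_{j\in S}p_j(z_j+r)-D,
\end{equation}
with equality if and only if $e^{z_j}=p_j/p_0$ for all $j\in S$.

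Denote by $\E_j$ the expectation conditioned on $j\in S$, an event of probability $\theta$. Under this condition each other index belongs to $S$ with probability $\rho$. Hence
\begin{equation}\label{EjT}
\E_j(T-y_j)=\rho t+\rho(1-t-y_j)=\rho(1-y_j).
\end{equation}
It follows that $\theta\,\E_jp_j=\alpha-\gamma y_j$, where
\[
\alpha:=\frac{\theta s}Z(1+\e\rho),\qquad\gamma:=\frac{\theta s}Z(\kappa+\e\rho)
\]
satisfy $\alpha>\gamma>0$. Taking expectations in \eqref{gibbs}, we obtain
\begin{equation}\label{gibbs2}
\f(z)\ge\log Z+\sum_{j=1}^N(\alpha-\gamma y_j)(z_j+r)-\E D .
\end{equation}

Consider the case $y=\mathbf e_l$ with $l\ge1$. Then \eqref{p} gives $p_j/p_0=s$ for $j\in S\setminus\{l\}$, and $p_l/p_0=s^2$ if $l\in S$. So $D=0$ if $l\notin S$, while $D$ equals a constant $D_*>0$ if $l\in S$. Moreover, \eqref{gibbs2} is an equality exactly when $z_l=-2r$ and $z_j=-r$ for $j\ne l$. At this point $\f(z)=\Lambda_m(r)$, and therefore
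\[
\Lambda_m(r)=\log Z-r(\alpha-\gamma)-\theta D_* .
\]
Comparing with \eqref{gibbs2}, we see that the lemma follows from the next claim:
\begin{equation}\label{claim}
\E D\le\theta D_*,\quad\text{with equality only if }y\in\{\mathbf e_1,\dots,\mathbf e_N\}.
\end{equation}
By \eqref{y}, the last condition holds as soon as $t=0$ and $y_j\in\{0,1\}$ for all $j$.

\smallskip
\textit{Step 3. The case $m=1$.}
Here $s\kappa=\e$, and for $S=\{j\}$ we have $D=\Psi(y_j)$, where
\[
\Psi(0)=\Psi'(0)=0,\qquad\Psi''(a)=\frac{\e^2}{s(1+\e a)(1-\kappa a)},\qquad\Psi(1)=D_* .
\]
The denominator is concave in $a$. Since $\kappa>\e$, it is larger at $-\tau$ than at $\tau$, for every $\tau\in(0,1]$. Hence $\Psi''(\tau a)<\Psi''(\tau)$ for $-1\le a<1$, and Taylor's formula gives
\[
\Psi(a)=a^2\int_0^1(1-\tau)\Psi''(\tau a)\,d\tau\le a^2D_*\qquad\text{for }|a|\le1,
\]
with equality only for $a\in\{0,1\}$. Thus $\E D=\theta\sum_{j\ge1}\Psi(y_j)\le\theta D_*(1-t^2)$, which proves \eqref{claim}.

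\smallskip
\textit{Step 4. Splitting the entropy.}
From now on $m\ge2$, so that $\rho>0$. For $a<A$, Taylor's formula reads
\[
(A-a)\log(A-a)=(A-a)\log A-a+a^2\int_0^1\frac{1-\tau}{A-\tau a}\,d\tau .
\]
We apply it with $a=\rho svt$ and with $a=vy_j$. Recalling that $sv=\e Z$, we find
\begin{equation}\label{split}
D=g(T)+\e v\Big(\rho^2t^2J_0+\sum_{j\in S}y_j^2J_j\Big),
\end{equation}
where
\[
g(T):=\log(1+\e T)-\e T,\quad
J_0:=\int_0^1\frac{s(1-\tau)}{A-\tau\rho svt}\,d\tau,\quad
J_j:=\int_0^1\frac{1-\tau}{A-\tau vy_j}\,d\tau .
\]
We shall compare these integrals with
\[
\Omega(a):=\int_0^1\frac{1-\tau}{1-\xi a}\,d\tau\quad(|a|\le1),\qquad\text{where }\ \xi=\xi(\tau):=\tau v-\e\in[-\e,\kappa].
\]
Taking $y=\mathbf e_l$ and $l\in S$ in \eqref{split}, we see that
\begin{equation}\label{Dstar}
D_*=g(1)+\e v\,\Omega(1).
\end{equation}
By \eqref{A} we have $A-\tau\rho svt>s(1+\e)-\tau sv=s(1-\xi)$, and so
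\begin{equation}\label{J0}
J_0<\Omega(1).
\end{equation}
We also claim that
\begin{equation}\label{Omega}
\Omega(a)\le\Omega(1)\qquad\text{for }|a|\le1 .
\end{equation}
Since $\Omega$ is convex, it is enough to consider $a=-1$. We have
\[
\frac{1-\e^2}2\big(\Omega(1)-\Omega(-1)\big)
=\int_0^1(1-\tau)\,\xi\,d\tau+\int_0^1(1-\tau)\,\frac{\xi(\xi^2-\e^2)}{1-\xi^2}\,d\tau .
\]
The first integral equals $v/6-\e/2>0$. In the second, the fraction is an odd function of $\xi$, and it is nonnegative on $[-\e,0]$ and on $[\e,\kappa]$. As the weight $1-\tau$ decreases with $\xi$, the contribution of $\xi\in[-\e,0]$ outweighs that of $\xi\in[0,\e]$. So the second integral is nonnegative, and \eqref{Omega} follows.

\smallskip
\textit{Step 5. The estimate for $g(T)$.}
Set
\[
\Delta:=\sum_{j=1}^Ny_j^2(1-y_j)\ge0,\qquad\sigma:=\frac{m-2}{N-2},\qquad U:=\sum_{j\in S}y_j .
\]
One, two or three given indices lie in $S$ with probability $\theta$, $\theta\rho$ or $\theta\rho\sigma$, respectively. The first three power sums of $y_1,\dots,y_N$ are $1-t$, $1-t^2$ and $1-t^2-\Delta$. Hence
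\begin{align*}
\E U&=\theta(1-t),\\
\E U^2&=\theta(1-\rho)(1-t^2)+\theta\rho(1-t)^2,\\
\E U^3&=\theta(1-3\rho+2\rho\sigma)(1-t^2-\Delta)+3\theta\rho(1-\sigma)(1-t^2)(1-t)+\theta\rho\sigma(1-t)^3 .
\end{align*}
Expanding the powers of $T=U+\rho t$, we obtain
\begin{align}
\E T^2&=\theta(1-t^2)+\rho^2t^2,\label{T2}\\
\E(T^3-T^2)&=\theta(3\rho-1-2\rho\sigma)\Delta+\rho t^2\big[\theta(4\sigma-3\rho)(1-t)-\rho(1-\rho t)\big].\label{T3}
\end{align}
From $\theta-\rho=\frac{1-\theta}{N-1}$ and $\rho-\sigma=\frac{1-\rho}{N-2}$ we get
\[
0\le\theta-\rho\le1-\theta,\qquad 2\rho-1\le\sigma\le\rho .
\]
The square bracket in \eqref{T3} is therefore at most $-\rho\,[1-\theta+(\theta-\rho)t]\le0$. Also $3\rho-1-2\rho\sigma\le\rho-(2\rho-1)^2\le\rho$. Thus $\E(T^3-T^2)\le\theta\rho\Delta$.

Since $g(0)=g'(0)=0$, the cubic polynomial that matches $g$ and $g'$ at $0$ and $1$ has the form $g(1)T^2+g_3(T^3-T^2)$. Its leading coefficient is a value of $g'''/6$ on $[0,1]$, so that $0<g_3\le\e^3/3\le\e^2v/9$. As $g^{(4)}<0$, the remainder formula for Hermite interpolation shows that $g$ lies below this polynomial on its whole domain. We conclude that
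\begin{equation}\label{Eg}
\E g(T)\le g(1)\,\E T^2+\frac19\,\e^2v\,\theta\rho\Delta .
\end{equation}

\smallskip
\textit{Step 6. The estimate for $J_j$.}
Fix $j\in\{1,\dots,N\}$, and write $a:=y_j$ and $\omega:=1-a$. We prove that
\begin{equation}\label{EJ}
\E_jJ_j\le\Omega(1)-\frac18\,\e\rho\omega .
\end{equation}
Let $Y:=T-a$. By \eqref{EjT}, $\E_jY=\rho\omega$. Given $j\in S$, the indicators of the other indices have mean $\rho$, and any two of them have covariance $\rho(\sigma-\rho)\le0$. Thus the conditional variance of $Y$ is
\[
\rho(1-\sigma)\sum_{l\ne0,j}y_l^2+\rho(\sigma-\rho)\Big(\sum_{l\ne0,j}y_l\Big)^2\le\rho(1-a^2),
\]
and $\E_jY^2\le\rho(1-a^2)+\rho\omega^2=2\rho\omega$.

The denominator in $J_j$ is $Q:=A-\tau va=Q_0+\e Y$, where $Q_0:=1-\xi a>0$ is not random. Writing $Q=(1-\tau)A+\tau(A-va)$ and using \eqref{A}, \eqref{Ay} and the convexity of the reciprocal, we get
\[
\frac1Q\le\frac32\,\beta(\tau),\qquad
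\beta(\tau):=\begin{cases}1&\text{if }a<0,\\ 1-\tau+\tau/s&\text{if }a\ge0 .\end{cases}
\]
We insert these bounds in the identity
\[
\frac1Q=\frac1{Q_0}-\frac{\e Y}{Q_0^2}+\frac{\e^2Y^2}{Q_0^2\,Q}
\]
and integrate. This gives
\begin{equation}\label{gain}
\Omega(1)-\E_jJ_j\ge\Omega(1)-\Omega(a)+\rho\omega\int_0^1(1-\tau)\,\frac{\e-3\e^2\beta(\tau)}{Q_0^2}\,d\tau .
\end{equation}

Suppose first that $a<0$. Then $\e-3\e^2\beta\ge\e/2$ by \eqref{small}. With respect to the probability density $2(1-\tau)$, the mean of $Q_0$ is $1+|a|(v/3-\e)\le1+\kappa/3\le4/3$. By Jensen's inequality, the integral in \eqref{gain} is at least
\[
\frac\e2\cdot\frac12\cdot\frac9{16}>\frac\e8 .
\]
In view of \eqref{Omega}, this proves \eqref{EJ}.

Suppose now that $a\ge0$. By \eqref{Omega}, the bound $\rho\le1$ and the convexity of $\Omega$,
\[
\Omega(1)-\Omega(a)\ge\rho\big(\Omega(1)-\Omega(a)\big)\ge\rho\omega\,\Omega'(a)=\rho\omega\int_0^1(1-\tau)\frac{\xi}{Q_0^2}\,d\tau .
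\]
So the right-hand side of \eqref{gain} is at least $\rho\omega\int_0^1(1-\tau)\psi(\tau)Q_0^{-2}\,d\tau$, where $\psi(\tau):=\tau v-3\e^2\beta(\tau)$. The function $\psi$ is affine and negative at $0$. Since $1+2s\le Z$ and $\e Z=sv$,
\[
\int_0^1(1-\tau)\psi(\tau)\,d\tau=\frac v6-\frac{\e^2(1+2s)}{2s}\ge\frac v6-\frac{\e v}2\ge\frac v{12}.
\]
Hence $\psi$ changes sign from negative to positive at some $\tau_0\in(0,1)$. Because $Q_0$ is nonincreasing in $\tau$, we have $\psi Q_0^{-2}\ge\psi\,Q_0(\tau_0)^{-2}$ on $[0,1]$. Finally $Q_0(\tau_0)\le1+\e\le7/6$ and $v>3\e$, so that
\[
\int_0^1(1-\tau)\frac{\psi(\tau)}{Q_0^2}\,d\tau\ge\frac{36}{49}\cdot\frac v{12}\ge\frac9{49}\,\e>\frac\e8 .
\]
This completes the proof of \eqref{EJ}.

\smallskip
\textit{Step 7. Conclusion.}
By \eqref{EJ},
\[
\E\sum_{j\in S}y_j^2J_j=\theta\sum_{j=1}^Ny_j^2\,\E_jJ_j\le\theta(1-t^2)\,\Omega(1)-\frac18\,\e\theta\rho\Delta .
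\]
We insert this bound, \eqref{J0} and \eqref{Eg} in \eqref{split}. Using \eqref{T2} and \eqref{Dstar}, we arrive at
\begin{align*}
\E D&\le\big(g(1)+\e v\,\Omega(1)\big)\E T^2-\Big(\frac18-\frac19\Big)\e^2v\,\theta\rho\Delta\\
&=\theta D_*-(\theta-\rho^2)D_*t^2-\frac1{72}\,\e^2v\,\theta\rho\Delta .
\end{align*}
Since $\rho^2\le\rho\le\theta$, it follows that $\E D\le\theta D_*$. If equality holds, then $t=0$, because \eqref{J0} is strict. Moreover $\Delta=0$, that is, $y_j\in\{0,1\}$ for every $j$. This proves \eqref{claim}, and with it Lemma \ref{lem:key}.\qed

\medskip
\noindent{\small {\it Attribution.} For symmetric matrices, the use of reciprocal row sums as weights, as in the first step of \eqref{chain}, is known from the theory of spread and maximum diversity of metric spaces developed by Willerton and Leinster; see \cite{Wil}.}

\end{document}
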